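\documentclass[11pt, a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\se}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Reiter's theorem on closed ideals without amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Group algebra, closed ideal, amenability, harmonic function, factorisation}

\begin{abstract}
Reiter proved that integration along an amenable normal subgroup $N$ of a locally compact group $G$ maps closed ideals of $L^1(G)$ onto closed ideals of $L^1(G/N)$. For one-sided ideals, amenability cannot be omitted. We prove that for two-sided ideals the conclusion holds for every closed normal subgroup of every locally compact group.

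\smallskip
The reason is that the Glicksberg--Reiter formula for the quotient norm becomes true for all normal subgroups once translations on both sides are allowed. We deduce a fixed point theorem in $L^\infty(G)$, and we show that every element of the kernel of $L^1(G)\to L^1(G/N)$ is a sum of two products of elements of that kernel.
\end{abstract}
\maketitle

\section{Introduction}
Consider a locally compact group $G$ and a closed normal subgroup $N\lhd G$. Integration along $N$ defines a surjective morphism of Banach algebras
$$T\colon L^1(G)\longrightarrow L^1(G/N),$$
whose kernel is denoted by $J^1(G,N)$. The image of a closed ideal $I$ is an ideal, and it is closed exactly when $I+J^1(G,N)$ is closed. There is no formal reason for this to happen, since the sum of two closed ideals of a Banach algebra need not be closed.

A classical theorem of Reiter states that $T(I)$ is closed if $N$ is \textbf{amenable}; it suffices here that $I$ be a closed right ideal (see~\cite[Ch.~8]{Reiter68} or~\cite[Ch.~8]{RS}). The problem of deciding whether amenability is needed also goes back to Reiter. Johnson~\cite{Johnson} showed that the statement for one-sided ideals can fail without it. This leaves the two-sided ideals, which are the ones that occur in spectral synthesis and as kernels of representations.

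\begin{question*}
Let $N\lhd G$ be an arbitrary closed normal subgroup. Is the image in $L^1(G/N)$ of every closed two-sided ideal of $L^1(G)$ closed?
\end{question*}

To our knowledge, this case has remained open. Reiter's method is confined to amenable subgroups: it provides a bounded right approximate identity in $J^1(G,N)$, and there is one only if $N$ is amenable~\cite[\S12]{Reiter71}. The answer is nevertheless positive.

\begin{thm}[Closed images]\label{thm:closed}
Let $N$ be any closed normal subgroup of a locally compact group $G$ and let $I$ be a closed two-sided ideal of $L^1(G)$. Then $T(I)$ is closed, and $T$ induces an isometric isomorphism
$$I\big/\big(I\cap J^1(G,N)\big)\longrightarrow T(I).$$
The same holds for every closed subspace $I$ that is invariant under left and right translations by $N$.
\end{thm}

Behind Reiter's theorem lies the \textbf{Glicksberg--Reiter formula}~\cite{Glicksberg, Reiter68}. If $N$ is amenable, it expresses the quotient norm as
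$$\|Tf\| = \inf_{\mu\in\Prob(N)}\|f*\mu\| \qquad (f\in L^1(G)),$$
where $\Prob(N)$ is the set of Radon probability measures on $N$. This formula characterises amenability. Theorem~\ref{thm:closed} comes from the fact that its two-sided version needs no assumption.

\begin{thm}[Two-sided averaging]\label{thm:average}
Let $N$ be any closed normal subgroup of a locally compact group $G$.
\begin{enumerate}[label=(\roman*)]
\item For every $f\in L^1(G)$ we have $\|Tf\| = \inf_{\mu\in\Prob(N)}\|\mu*f*\mu\|$.\label{pt:inf}
\item If $G$ is second countable, there is a probability measure $\mu\in L^1(N)$ whose convolution powers satisfy
$$\|Tf\| = \lim_{n\to\infty}\|\mu^n*f*\mu^n\| \qquad\text{for all } f\in L^1(G).$$
Such measures are comeagre among the probability measures in $L^1(N)$.\label{pt:generic}
\end{enumerate}
\end{thm}

By duality, we obtain a fixed point property.

\begin{cor}[Fixed points]\label{cor:fixed}
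There is a conditional expectation $L^\infty(G)\to L^\infty(G/N)$ which preserves every weak-* closed convex subset of $L^\infty(G)$ that is invariant under left and right translations by $N$. In particular, every non-empty subset of this kind contains an $N$-invariant function.
\end{cor}

When $N$ is amenable, Cohen's theorem shows that every element of $J^1(G,N)$ is a product of two elements of $J^1(G,N)$. In general, a sum of two products is enough.

\begin{cor}[Factorisation]\label{cor:factor}
Write $J=J^1(G,N)$ and let $I$ be a closed two-sided ideal of $L^1(G)$, for instance $I=L^1(G)$.
\begin{enumerate}[label=(\roman*)]
\item Every element of $I\cap J$ has the form $u*a+b*v$ with $u,v\in I\cap J$ and $a,b\in J$.\label{pt:two}
\item If $G$ is second countable, then $J=L+R$, where $L$ is a closed left ideal of $L^1(G)$ with a bounded right approximate identity and $R$ is a closed right ideal with a bounded left approximate identity.\label{pt:LR}
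\end{enumerate}
\end{cor}

The closest earlier results concern the case $N=G$. Theorem~\ref{thm:average} is then essentially the statement that bounded functions which are harmonic on both sides are constant; see Raugi~\cite{Raugi}, Willis~\cite{Willis90} and Kaimanovich~\cite{Kaimanovich}. Willis~\cite{Willis01} obtained a decomposition as in Corollary~\ref{cor:factor}\ref{pt:LR} for all closed ideals of finite codimension when $G$ is $\sigma$-compact, and our deduction of the corollary follows his ideas. The ideal $J^1(G,N)$ has finite codimension only if $G/N$ is finite, in which case the above question is trivial.

\medskip
The case $N=G$ cannot simply be applied to each coset of $N$. A function that is $\mu$-harmonic on both sides on $gN$ corresponds to a function on $N$ that is harmonic for $g\inv\mu g$ on the left and for $\mu$ on the right. The classical statement needs these two measures to coincide. One can adapt the measures to a given coset, but a single coset is usually a null set. We shall see that, after dividing out the amenable radical of $N$, one measure serves for an \emph{open} set of cosets. The translates of this open set can then be treated one after the other.

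\medskip
For comparison, we determine what happens with translations on one side only. We let $T$ act on $L^1(G)^n$ coordinatewise.

\begin{thm}[The one-sided case]\label{thm:one}
Let $N$ be a closed normal subgroup of a locally compact group $G$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $N$ is amenable or has finite index in $G$.\label{pt:one:amen}
\item For all $n$, every closed right $L^1(G)$-submodule of $L^1(G)^n$ has closed image under~$T$.\label{pt:one:closed}
\end{enumerate}
If $G/N$ contains a discrete non-abelian free subgroup, it suffices to take $n=1$ in~\ref{pt:one:closed}.
\end{thm}

Thus, for every non-amenable $N$, the group $G=N\times F_2$ has a closed right ideal with non-closed image, while all its closed two-sided ideals have closed image.

\subsection*{Structure of the paper}
Section~\ref{sec:notation} contains our conventions and two standard lemmas. In Section~\ref{sec:harmonic} we treat the situation where one measure works for all cosets. The general case is reduced to it in Section~\ref{sec:average}, which proves Theorem~\ref{thm:average}. Theorem~\ref{thm:closed} and the corollaries are deduced in Section~\ref{sec:cors}, and Theorem~\ref{thm:one} is proved in Section~\ref{sec:one}. Section~\ref{sec:further} contains a complement and two questions.

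\section{Notation}\label{sec:notation}
We regard $L^1(G)$ as the ideal of absolutely continuous measures in the measure algebra $M(G)$, and $L^\infty(G)$ as its dual. Measures on a closed subgroup are viewed as measures on $G$. The left and right \textbf{translates} of $f\in L^1(G)$ are $\delta_x*f$ and $f*\delta_x$. A closed subspace of $L^1(G)$ is a left (or right) ideal if and only if it is invariant under left (or right) translations. For $\alpha,\beta\in\Prob(N)$ we have
\begin{equation}\label{eq:bary}
\alpha*f*\beta=\iint \delta_x*f*\delta_y\;d\alpha(x)\,d\beta(y),
\end{equation}
so that $\alpha*f*\beta$ lies in the closed convex hull of the two-sided $N$-translates of $f$.

\medskip
We use the following standard facts, for which we refer to~\cite{RS}. The map $T$ is the restriction of the push-forward $M(G)\to M(G/N)$, again denoted by $T$. The latter is a surjective algebra morphism, and every probability measure is the image of a probability measure. We have
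\begin{equation}\label{eq:quotient}
\|Tf\|=\dist\big(f,J^1(G,N)\big) \qquad (f\in L^1(G)).
\end{equation}
The annihilator of $J^1(G,N)$ is the space of right $N$-invariant elements of $L^\infty(G)$, which we identify with $L^\infty(G/N)$. Equivalently, $J^1(G,N)$ is the closed span of all $f-f*\delta_x$ with $f\in L^1(G)$ and $x\in N$. Notice that $T(\alpha*f*\beta)=Tf$ for $\alpha,\beta\in\Prob(N)$.

\medskip
The \textbf{amenable radical} of a locally compact group is its largest closed amenable normal subgroup. It is preserved by all topological automorphisms, and the corresponding quotient has trivial amenable radical. We write $G^\circ$ for the identity component of $G$.

Our first lemma is the substance of the Glicksberg--Reiter formula.

\begin{lem}\label{lem:amenable}
Suppose that $N$ is amenable. Given $f_1,\ldots,f_n\in J^1(G,N)$ and $\eps>0$, there is $\beta\in\Prob(N)$ with $\|f_i*\beta\|<\eps$ for all $i$.
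\end{lem}

\begin{proof}
By Reiter's condition, there is a net $(\beta_j)$ in $\Prob(N)$ with $\|\beta_j-\delta_x*\beta_j\|\to0$ for all $x\in N$. The set of $f\in L^1(G)$ with $f*\beta_j\to 0$ is a closed subspace. It contains every $f-f*\delta_x$ with $x\in N$, and hence $J^1(G,N)$.
\end{proof}

The second lemma will reduce us to second countable groups. If $G_0<G$ is open and $W\lhd G_0$ is compact, we identify $L^1(G_0/W)$ with the closed subalgebra of $L^1(G)$ consisting of the $W$-invariant elements supported on $G_0$.

\begin{lem}\label{lem:separable}
For every $f\in L^1(G)$ there are an open subgroup $G_0<G$ and a compact subgroup $W\lhd G_0$ such that $G'=G_0/W$ is second countable and $f\in L^1(G')$. The image $N'$ of $N\cap G_0$ in $G'$ is closed and normal, and
$$J^1(G',N')=J^1(G,N)\cap L^1(G').$$
\end{lem}

\begin{proof}
Take for $G_0$ a $\sigma$-compact open subgroup supporting $f$. Choose identity neighbourhoods $U_n\se G_0$ with $\|\delta_x*f-f\|<1/n$ for $x\in U_n$. The Kakutani--Kodaira theorem~\cite[2.B.6]{CH} provides a compact subgroup $W\lhd G_0$, contained in every $U_n$, with $G_0/W$ second countable. Then $f$ is $W$-invariant, and $N'$ is closed because $W$ is compact.

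If $u\in L^1(G')$, then $Tu$ is a measure on the open subgroup $G_0/(N\cap G_0)$ of $G/N$. It is invariant under the image of $W$, a compact normal subgroup. Such a measure vanishes if and only if its push-forward to $G'/N'$ does.
\end{proof}

\section{Functions harmonic on both sides}\label{sec:harmonic}
The next lemma is a form of the theorem on bi-harmonic functions quoted in the introduction. Its proof is the second moment argument of Raugi~\cite{Raugi}. We need a version in which $\mu$ may be supported on a null subgroup, so the random walk is started from an auxiliary measure~$\rho$.

\begin{lem}\label{lem:harmonic}
Let $G$ be a second countable locally compact group and let $\mu,\rho\in\Prob(G)$. Assume that $\rho$ is equivalent to a Haar measure and that $\mu*\rho=\rho*\mu$. Suppose that $h\in L^\infty(G)$ satisfies
$$\int h(xg)\,d\mu(x)=h(g)=\int h(gx)\,d\mu(x) \qquad\text{for a.e. } g.$$
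Then $h$ is invariant under right translation by every element of the support of $\mu$.
\end{lem}

\begin{proof}
We can assume that $h$ is a real bounded Borel function. Define
$$u(g)=\int\big(h(gx)-h(g)\big)^2\,d\mu(x)$$
and set $\rho_n=\rho*\mu^n$ for $n\geq0$. Each $\rho_n$ is absolutely continuous.

Harmonicity on the right gives $u(g)=\int h(gx)^2\,d\mu(x)-h(g)^2$ almost everywhere. Thus $\langle u,\rho_n\rangle=\langle h^2,\rho_{n+1}\rangle-\langle h^2,\rho_n\rangle$, and therefore
\begin{equation}\label{eq:sum}
\sum_{n\geq0}\langle u,\rho_n\rangle\leq\|h\|_\infty^2.
\end{equation}
Right translations preserve Haar null sets. Hence harmonicity on the left shows that, for each $x$ and almost every $g$,
$$h(gx)-h(g)=\int\big(h(ygx)-h(yg)\big)\,d\mu(y).$$
By the Cauchy--Schwarz inequality and Fubini's theorem, $u(g)\leq\int u(yg)\,d\mu(y)$ almost everywhere. Since $\mu$ commutes with $\rho$, this yields
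$$\langle u,\rho_n\rangle\leq\langle u,\mu*\rho_n\rangle=\langle u,\rho_{n+1}\rangle.$$
The terms of the convergent series~\eqref{eq:sum} are thus non-negative and non-decreasing, so they all vanish. In particular $u=0$ almost everywhere.

By Fubini's theorem, $\mu$-almost every $x$ belongs to the stabiliser of $h\in L^\infty(G)$ for right translations. This stabiliser is closed, since translations are weak-* continuous. It therefore contains the support of $\mu$.
\end{proof}

\begin{prop}\label{prop:invariant}
Let $G$ be second countable, let $N\lhd G$ be closed and let $C<G$ be a closed subgroup with $G=CN$. Suppose that $\mu\in\Prob(N)$ is equivalent to a Haar measure of $N$ and is invariant under conjugation by $C$. Set $\sigma_n=\frac1n\sum_{k=1}^n\mu^k$. Then
$$\lim_{n\to\infty}\|\sigma_n*f*\sigma_n\|=0\qquad\text{for all } f\in J^1(G,N).$$
\end{prop}

\begin{proof}
Choose $\gamma\in\Prob(C)$ equivalent to a Haar measure of $C$. By assumption $\mu$ commutes with $\delta_c$ for all $c\in C$, and hence with $\gamma$. It follows that $\mu$ commutes with
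$$\rho:=\gamma*\mu=\mu*\gamma.$$
The first expression shows that the class of $\rho$ is invariant under left translation by $C$. The second shows the same for $N$. Thus $\rho$ is quasi-invariant under $G$, and hence equivalent to a Haar measure~\cite[Ch.~VII, \S1, no.~9]{Bourbaki}.

Let $V\se L^1(G)$ be the closed subspace of all $f$ with $\sigma_n*f*\sigma_n\to0$. Since $\|\sigma_n-\mu*\sigma_n\|\leq 2/n$, it contains $f-\mu*f$ and $f-f*\mu$ for every $f\in L^1(G)$. Consequently, any $h\in L^\infty(G)$ annihilating $V$ satisfies the hypothesis of Lemma~\ref{lem:harmonic}. As $\mu$ has support $N$, such an $h$ is right $N$-invariant and annihilates $J^1(G,N)$. The Hahn--Banach theorem now gives $J^1(G,N)\se V$.
\end{proof}

\section{Averaging along a normal subgroup}\label{sec:average}
The hypothesis of Proposition~\ref{prop:invariant} can fail for all open subgroups of $G$ containing $N$. This happens when $N$ is the group of translations in the affine group of the line. The next lemma shows that the amenable radical of $N$ is the only obstruction. It is in the spirit of the product decomposition of Burger--Monod~\cite[\S3.3]{BM}.

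We shall use two consequences of the solution to Hilbert's fifth problem~\cite[\S4.6]{MZ}.
\begin{enumerate}[label=(\alph*)]
\item A connected locally compact group with trivial amenable radical is a centre-free semi-simple Lie group. It is therefore a finite direct product of non-abelian groups that are simple as abstract groups.\label{fact:ss}
\item Every locally compact group $G$ has a compact subgroup $K$ such that $KG^\circ$ is open.\label{fact:K}
\end{enumerate}
For~\ref{fact:K}, take an open subgroup $G_1$ with $G_1/G^\circ$ compact, and a compact subgroup $W\lhd G_1$ such that $G_1/W$ is a Lie group. The latter has finitely many components, so it has a compact subgroup meeting all of them~\cite[Ch.~XV, Thm.~3.1]{Hochschild}. Let $K$ be the pre-image of that subgroup. Since $G^\circ$ maps onto the identity component of $G_1/W$, we have $KG^\circ=G_1$.

\begin{lem}\label{lem:structure}
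Let $N\lhd G$ be a closed normal subgroup with trivial amenable radical, and let $Z$ be its centraliser in $G$. Then there is a compact subgroup $K<G$ such that $KZN$ is an open subgroup of $G$.
\end{lem}

\begin{proof}
Both $Z$ and $N$ are normal in $G$. In view of~\ref{fact:K}, it suffices to prove $G^\circ\se ZN$.

Let $A$ be the amenable radical of $G^\circ$, which is normal in $G$, and set $S=G^\circ/A$. The image $S_1$ of $N\cap G^\circ$ in $S$ is a normal subgroup. By~\ref{fact:ss}, it is the product of some of the simple factors of $S$. Hence $S=S_1\times S_2$, where $S_2$ is the centraliser of $S_1$ in $S$. Conjugation by $G$ preserves $S_1$ and therefore also $S_2$. Thus the pre-image $B$ of $S_2$ in $G^\circ$ is normal in $G$, and $G^\circ=B\,(N\cap G^\circ)$.

The image of $B\cap N$ in $S$ lies in $S_1\cap S_2$, so that $B\cap N\se A\cap N$. The latter is a closed amenable normal subgroup of $N$, hence trivial. Being normal subgroups with trivial intersection, $B$ and $N$ commute. Therefore $B\se Z$.
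\end{proof}

For $f\in L^1(G)$, set
$$p(f)=\inf\big\{\|\alpha*f*\beta\| : \alpha,\beta\in\Prob(N)\big\}.$$
The function $p$ is $1$-Lipschitz. We do not know yet that it is subadditive, and the next lemma replaces that property. Call a subspace of $L^1(G)$ \textbf{stable} if it is preserved by all maps $f\mapsto\alpha*f*\beta$ with $\alpha,\beta\in\Prob(N)$.

\begin{lem}\label{lem:simult}
Let $V_1,\ldots,V_n$ be stable subspaces, not necessarily distinct, on which $p$ vanishes. Given $f_i\in V_i$ and $\eps>0$, there are $\alpha,\beta\in\Prob(N)$ with $\|\alpha*f_i*\beta\|<\eps$ for all $i$.

In particular, if $p$ vanishes on each member of a family of stable subspaces, then it vanishes on their closed span.
\end{lem}

\begin{proof}
Suppose by induction that $\alpha,\beta$ work for all $i<n$. The element $\alpha*f_n*\beta$ lies in $V_n$, so there are $\alpha',\beta'\in\Prob(N)$ with $\|\alpha'*\alpha*f_n*\beta*\beta'\|<\eps$. Convolution by a probability measure does not increase norms. Hence the pair $\alpha'*\alpha$, $\beta*\beta'$ works for all $i\leq n$. The last statement follows by continuity of $p$.
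\end{proof}

\begin{prop}\label{prop:vanish}
For every locally compact group $G$ and every closed subgroup $N\lhd G$, the function $p$ vanishes on $J^1(G,N)$.
\end{prop}

\begin{proof}
Suppose first that $G$ is second countable and that $N$ has trivial amenable radical. Let $K$ and $Z$ be as in Lemma~\ref{lem:structure}. Then $C=KZ$ is a closed subgroup and $O=CN$ is an open subgroup. Take a probability measure on $N$ equivalent to a Haar measure, and average its conjugates over $K$. The result is still equivalent to a Haar measure, and it is invariant under conjugation by $C$. Proposition~\ref{prop:invariant}, applied to $O$, shows that $p$ vanishes on the stable subspace $J^1(O,N)$.

Since $N$ is normal, conjugation by any $g\in G$ preserves $\Prob(N)$. It follows that $\delta_g*J^1(O,N)$ is also a stable subspace on which $p$ vanishes. This subspace consists of the elements of $J^1(G,N)$ supported on $gO$. As $gO$ is a union of cosets of $N$, restriction to $gO$ preserves $J^1(G,N)$. Hence $J^1(G,N)$ is the closed span of the spaces $\delta_g*J^1(O,N)$, and we conclude by Lemma~\ref{lem:simult}.

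\medskip
Next, let $G$ be second countable and $N$ arbitrary. Let $A$ be the amenable radical of $N$, which is normal in $G$, and denote by $T_A$ the push-forward to $G/A$. Fix $f\in J^1(G,N)$ and $\eps>0$. The first case applies to $T_Af\in J^1(G/A,N/A)$. Lifting the two resulting measures from $N/A$ to $N$, we find $\alpha,\beta\in\Prob(N)$ with $\|T_A(\alpha*f*\beta)\|<\eps$. By~\eqref{eq:quotient}, there is $f'\in J^1(G,A)$ with $\|\alpha*f*\beta-f'\|<\eps$. Lemma~\ref{lem:amenable} gives $\beta'\in\Prob(A)$ with $\|f'*\beta'\|<\eps$. Therefore $\|\alpha*f*\beta*\beta'\|<2\eps$.

\medskip
Finally, let $G$ be arbitrary and $f\in J^1(G,N)$. With the notation of Lemma~\ref{lem:separable}, we have $f\in J^1(G',N')$ and the previous case applies to $(G',N')$. Any probability measure on $N'$ lifts to $N\cap G_0$, and the lift acts on $L^1(G')$ in the same way on either side. Thus $p(f)=0$.
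\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
Write $J=J^1(G,N)$. We have $\|\mu*f*\mu\|\geq\|T(\mu*f*\mu)\|=\|Tf\|$ for all $\mu\in\Prob(N)$. On the other hand, by~\eqref{eq:quotient}, every $f$ is the sum of an element of $J$ and an element of norm arbitrarily close to $\|Tf\|$. It is therefore enough to prove both statements for $f\in J$.

Let $P$ be the complete metric space of probability measures in $L^1(N)$. We claim that for any $f_1,\ldots,f_m\in J$ and $\eps>0$, there is $\nu\in P$ with
\begin{equation}\label{eq:nu}
\|\nu*f_i*\nu\|<\eps\qquad\text{for all } i.
\end{equation}
Indeed, $J$ is stable, so Proposition~\ref{prop:vanish} and Lemma~\ref{lem:simult} give $\alpha,\beta\in\Prob(N)$ with $\|\alpha*f_i*\beta\|<\eps$ for all $i$. We can then take $\nu=\beta*\tau*\alpha$ for any $\tau\in P$. This proves the claim, and with it~\ref{pt:inf}.

\medskip
For~\ref{pt:generic}, we use a Baire category form of the construction of Rosenblatt~\cite{Rosenblatt} and Kaimanovich--Vershik~\cite{KV}; compare also~\cite{Willis90}. Given $f\in J$ and $\eps>0$, consider the open set
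$$U(f,\eps)=\big\{\mu\in P : \|\mu^n*f*\mu^n\|<\eps\text{ for some } n\geq 1\big\}.$$
The sequence $\|\mu^n*f*\mu^n\|$ is non-increasing, and its limit is a $1$-Lipschitz function of $f$. Since $J$ is separable, it suffices to show that each $U(f,\eps)$ is dense in $P$.

Fix $\tau\in P$ and $0<t<1$. Choose $n$ with $2(1-t)^n\|f\|<\eps/2$. By~\eqref{eq:nu}, there is $\nu\in P$ such that
$$\|\nu*\tau^j*f*\tau^k*\nu\|<\eps/2\qquad\text{for } 0\leq j,k<n.$$
Set $\mu=(1-t)\tau+t\nu$. Expanding $\mu^n$ according to the last occurrence of $\nu$, and then according to the first, we get
\begin{align*}
\mu^n&=(1-t)^n\tau^n+\sum_{j=0}^{n-1}t(1-t)^j\,\mu^{n-1-j}*\nu*\tau^j\\
&=(1-t)^n\tau^n+\sum_{k=0}^{n-1}t(1-t)^k\,\tau^k*\nu*\mu^{n-1-k}.
\end{align*}
Both expressions are convex combinations of probability measures. Using the first on the left of $f$ and the second on its right, we obtain
$$\|\mu^n*f*\mu^n\|\leq 2(1-t)^n\|f\|+\eps/2<\eps.$$
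Thus $\mu\in U(f,\eps)$, while $\|\mu-\tau\|\leq2t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:closed} and of the corollaries}\label{sec:cors}
Throughout this section, $J=J^1(G,N)$.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $f\in I$ and $\mu\in\Prob(N)$. By~\eqref{eq:bary} we have $\mu*f*\mu\in I$, and hence $f-\mu*f*\mu\in I\cap J$. Therefore
$$\|Tf\|\leq\dist(f,I\cap J)\leq\|\mu*f*\mu\|.$$
Theorem~\ref{thm:average}\ref{pt:inf} now shows that $\|Tf\|=\dist(f,I\cap J)$. Thus $T$ induces an isometry of the Banach space $I/(I\cap J)$ onto $T(I)$. In particular $T(I)$ is complete, hence closed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
By~\eqref{eq:nu}, there is a net $(\nu_i)$ in $\Prob(N)$ with $\nu_i*f*\nu_i\to0$ for all $f\in J$. Let $E_i$ be the operator on $L^\infty(G)$ adjoint to $f\mapsto\nu_i*f*\nu_i$. It is positive and unital, it is $L^\infty(G/N)$-linear, and it fixes $L^\infty(G/N)$ pointwise. By~\eqref{eq:bary} and the Hahn--Banach theorem, $E_ih$ lies in the weak-* closed convex hull of the two-sided $N$-translates of $h$.

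All these properties pass to any cluster point $E$ of $(E_i)$ for the topology of pointwise weak-* convergence. Moreover $\langle Eh,f\rangle=0$ for all $h\in L^\infty(G)$ and $f\in J$, so that $E$ takes its values in $L^\infty(G/N)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factor}]
To prove~\ref{pt:two} for a given element, Lemma~\ref{lem:separable} allows us to replace $G$, $N$ and $I$ by $G'$, $N'$ and $I\cap L^1(G')$. We can thus assume $G$ second countable. Let $\mu$ be as in Theorem~\ref{thm:average}\ref{pt:generic} and set
$$L=\overline{L^1(G)*(\delta_e-\mu)},\qquad R=\overline{(\delta_e-\mu)*L^1(G)}.$$
These are respectively a closed left ideal and a closed right ideal, both contained in $J$.

Let $\sigma_n=\frac1n\sum_{k=1}^n\mu^k$ and let $(e_i)$ be an approximate identity of norm one in $L^1(G)$. We have $f*\sigma_n\to0$ for every $f\in L$. The elements $e_i*(\delta_e-\sigma_n)$ belong to $L$ and have norm at most two. They satisfy
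$$\|f-f*e_i*(\delta_e-\sigma_n)\|\leq2\|f-f*e_i\|+\|f*\sigma_n\|,$$
so they form a bounded right approximate identity for $L$. The argument for $R$ is symmetric.

Now let $f\in I\cap J$ and choose $n$ with $\|\mu^n*f*\mu^n\|\leq\|f\|/2$. In the decomposition
$$f=f*(\delta_e-\mu^n)+(\delta_e-\mu^n)*f*\mu^n+\mu^n*f*\mu^n,$$
the first term lies in $I\cap L$ and the second in $I\cap R$, and both have norm at most $2\|f\|$. The third term lies in $I\cap J$, so the procedure can be iterated. Summing the resulting absolutely convergent series, we find
$$I\cap J=(I\cap L)+(I\cap R).$$
The case $I=L^1(G)$ proves~\ref{pt:LR}.

Finally, $I\cap L$ is a right Banach module over $L$, and the above approximate identity of $L$ is also one for this module. By the Cohen--Hewitt theorem~\cite[32.22]{HR}, every element of $I\cap L$ has the form $u*a$ with $u\in I\cap L$ and $a\in L$. Likewise, every element of $I\cap R$ has the form $b*v$ with $b\in R$ and $v\in I\cap R$. This proves~\ref{pt:two}.
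\end{proof}

\section{The one-sided case}\label{sec:one}
We give $L^1(G)^n$ the sum norm and start with two elementary lemmas.

\begin{lem}\label{lem:range}
If $Q$ is an infinite locally compact group, there is $m\in M(Q)$ such that $m*L^1(Q)$ is not closed.
\end{lem}

\begin{proof}
If $Q$ is compact, let $m$ be a uniformly convergent series of infinitely many distinct irreducible characters with non-zero coefficients. Convolution by $m$ is a compact operator of infinite rank, so its range is not closed.

If $Q$ is not compact, it contains a countable subgroup $\Lambda$ that is not relatively compact. Let $\nu$ be a probability measure on $\Lambda$ charging every element, and set $m=\delta_e-\nu$. Testing on $\frac1n\sum_{k=1}^n\nu^k*f$ with $f\geq0$ shows that convolution by $m$ is not bounded below. It remains to check that it is injective.

Suppose that $\nu*f=f$, and view $f$ as a density for a left Haar measure. Then $\nu*|f|\geq|f|$, with equality because both sides have the same integral. The function $\varphi=\min(|f|,1)$ satisfies $\nu*\varphi\leq\varphi$, again with equality. It belongs to $L^2(Q)$, so it is $\Lambda$-invariant by strict convexity. The coefficients of the regular representation vanish at infinity, and hence $\varphi=0$.
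\end{proof}

\begin{lem}\label{lem:free}
Suppose that the elements $s_{ij}$, for $0\leq i\leq n$ and $1\leq j\leq3$, freely generate a discrete subgroup $F$ of a locally compact group $G$. Set $w_i=\sum_j\delta_{s_{ij}}$. Then
$$\Big\|\sum_i w_i*f_i\Big\|\geq\sum_i\|f_i\|\qquad\text{for all } f_0,\ldots,f_n\in L^1(G).$$
\end{lem}

\begin{proof}
By integration over $F\backslash G$, it is enough to consider $G=F$. Form the bipartite graph on $(\{0,\ldots,n\}\times F)\sqcup F$ in which $(i,x)$ is joined to the three elements $s_{ij}x$. A non-backtracking path between vertices of $F$ spells a reduced word in the $s_{ij}$, so this graph is a forest. Write $f(i,x)=f_i(x)$ and $g=\sum_iw_i*f_i$. Then $g(y)$ is the sum of $f$ over the neighbours of $y$.

Root each component at a vertex of $F$. If $y\in F$ is not a root and $v$ is its parent, then
$$|g(y)|\geq|f(v)|-\sum_{v'\text{ child of }y}|f(v')|.$$
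Every vertex $(i,x)$ has two children and one parent. Summing over all such $y$ thus gives $\|g\|\geq2\|f\|-\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
\ref{pt:one:amen}$\Longrightarrow$\ref{pt:one:closed}. If $G/N$ is finite, all images are finite-dimensional. If $N$ is amenable, this is Reiter's argument. Lemma~\ref{lem:amenable} and~\eqref{eq:quotient} give $\|Tf\|=\inf_{\beta\in\Prob(N)}\|f*\beta\|$ for $f\in L^1(G)^n$, and one concludes as in the proof of Theorem~\ref{thm:closed}.

\medskip
\ref{pt:one:closed}$\Longrightarrow$\ref{pt:one:amen}. Suppose that $N$ is non-amenable and that $G/N$ is infinite. Then $L^\infty(G)$ has no left $N$-invariant mean; see e.g.~\cite[Thm.~6]{CM}. It follows that there are $x_1,\ldots,x_n\in N$ and $c>0$ with
$$\sum_{i=1}^n\|f-\delta_{x_i}*f\|\geq c\|f\|\qquad\text{for all } f\in L^1(G).$$
Indeed, we would otherwise find asymptotically $N$-invariant unit vectors, and their absolute values would accumulate at an invariant mean.

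Choose $m\in M(G)$ such that $Tm$ is as in Lemma~\ref{lem:range}, and consider the right submodule
$$V=\big\{(m*f,\ f-\delta_{x_1}*f,\ \ldots,\ f-\delta_{x_n}*f) : f\in L^1(G)\big\}$$
of $L^1(G)^{n+1}$. It is closed by the above inequality. Its image is $(Tm*L^1(G/N))\times\{0\}^n$, which is not closed.

\medskip
Assume in addition that $G/N$ contains a discrete non-abelian free subgroup. Choose elements $s_{ij}\in G$ whose images freely generate a discrete subgroup of $G/N$. The $s_{ij}$ then freely generate a discrete subgroup of $G$. By Lemma~\ref{lem:free}, the image $I$ of $V$ under $(f_i)\mapsto\sum_iw_i*f_i$ is a closed right ideal of $L^1(G)$. We have $T(I)=Tw_0*Tm*L^1(G/N)$. The same lemma, applied in $G/N$, shows that convolution by $Tw_0$ is bounded below. Hence $T(I)$ is not closed.
\end{proof}

\section{Further observations}\label{sec:further}
\subsection{The lattice of closed ideals}
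Write $J=J^1(G,N)$ and let $I_1$, $I_2$ be closed two-sided ideals of $L^1(G)$. Suppose that $I_1\se I_2$, that $I_1\cap J=I_2\cap J$, and that $T(I_1)$ is dense in $T(I_2)$. Theorem~\ref{thm:closed} gives $T(I_1)=T(I_2)$, and hence $I_1=I_2$. Equality of nested closed ideals can thus be tested separately on $J$ and on $G/N$.

For arbitrary $I_1$ and $I_2$, we also have the distributive law
$$J\cap\overline{I_1+I_2}=\overline{(J\cap I_1)+(J\cap I_2)}.$$
Indeed, let $(\nu_i)$ be as in the proof of Corollary~\ref{cor:fixed}. The bounded operators $f\mapsto f-\nu_i*f*\nu_i$ map each $I_k$ into $J\cap I_k$, and they converge pointwise to the identity on $J$.

\subsection{Two questions}
We have not been able to remove the assumption on free subgroups from the last sentence of Theorem~\ref{thm:one}. \emph{If $N$ is non-amenable and $G/N$ is infinite, is there always a closed right ideal of $L^1(G)$ with non-closed image?}

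\medskip
The map $L^1(G)\to L^1(G/H)$ is defined for every closed subgroup $H<G$. If $H$ is not normal, it is no longer invariant under left translation by $H$, and our method does not apply. \emph{Does it still map closed two-sided ideals onto closed subspaces?}

\end{document}
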